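\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Li}{\Lambda_\infty}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Critical Range for the Time Reversal of Waves in Random Underwater Acoustic Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study broadband time reversal in a random channel that leaks into its bottom, using the effective stochastic equation for the propagating modes. When the bandwidth tends to infinity first, the refocused wave is known to be deterministic, and its focal spot widens to a finite limit as the range grows. We prove that this picture ends at a sharp critical range, proportional to the logarithm of the bandwidth. Below that range the refocused wave is self-averaging. Above it the amplitude is exponentially smaller than its mean, at a rate that we compute, and speckle invades the focal spot. For many modes, all coupled to each other, the transition is universal: at $\sigma$ times the critical range the purity of the time-reversal operator, averaged locally in range, is $(1-\sigma^{-1/2})_+$. The operator therefore tends to rank one, and the refocused pattern forgets the position of the source. At a single frequency we show that its spectrum is asymptotically that of Brownian motion on the general linear group.
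\end{abstract}

\section*{Introduction}

In a time-reversal experiment, an array of transducers records the wave sent by a source and plays the recording backwards. The new wave travels back and refocuses on the source. Fink and his collaborators observed that multiple scattering sharpens the focal spot, and that for a broadband pulse the spot hardly depends on the sample \cite{DRF,DTF}. The second property is called self-averaging, and it is what makes the method usable in an unknown medium. It has been established for layered media, in the paraxial regime, and for waveguides with a bounded cross-section \cite{BPZ,PRS,GP,book}. For a broadband pulse it is a law of large numbers: the refocused wave is an integral over frequency, and distant frequencies decorrelate.

A shallow-water channel is open, and its inhomogeneities scatter energy into the bottom \cite{KP,G11}. Gomez \cite{G12} showed that this loss degrades time reversal. The refocused amplitude decays exponentially with the range, and the focal spot widens to a finite limit. In that analysis the bandwidth becomes infinite, on the scale of the decoherence frequency, before the range becomes large. On the other hand, Creamer \cite{Cr} and Garnier \cite{Ga} found that at a single frequency the relative fluctuations of the intensity grow exponentially with the range. The average over frequency has to compete with this growth. How far can a given bandwidth carry the experiment, and what is observed farther away? To our knowledge these questions were open, and moment computations alone do not answer them.

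We answer both for the effective equation of the propagating modes. Let $L$ be the scaled range and $B$ the scaled bandwidth. For any number of modes and any irreducible coupling, there is a constant $J_*>0$ such that the critical range is
\[
L_*=\frac{\log B}{J_*}.
\]
Below $L_*$ the conclusions of \cite{G12} hold with high probability (Theorem \ref{stable}). Above $L_*$ they fail. We find the true decay rate of the amplitude (Theorem \ref{rate}) and the range-averaged strength of the speckle (Theorem \ref{speckle}). In the continuum limit of many fully coupled modes, $J_*$ is explicit and the transition does not depend on the details of the medium (Theorem \ref{cont}). In this limit the loss of resolution does not saturate, but becomes total. Finally, at a single frequency we identify the law of the spectrum of the time-reversal operator (Theorem \ref{mono}). The limit is the one found for products of unitarily invariant random matrices \cite{ABK,LWW,Ahn}. Such products are the usual model of mode-dependent loss in optical fibers \cite{HK}, but our equation has no such invariance.

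The transition is of the kind discovered by Derrida in the random energy model \cite{De}, and analyzed for sums of independent exponentials in \cite{BBM}. We borrow from that subject the use of fractional moments and truncated second moments. Here the summands are matrices and are all driven by the same noise. We decouple them by a perturbed test function in the sense of \cite{Ku}. The speckle is controlled by an exact identity, which is the analogue of the relation between free energy and overlap for directed polymers \cite{CH,CSY}. The continuum limit rests on an equidistribution estimate that is uniform in the frequency offset, combined at a single frequency with an interpolation in the spirit of Lindeberg.

Section \ref{s1} describes the channel, and Section \ref{s2} the effective equation and its moments. The results on time reversal are stated in Section \ref{s3}. The proofs are in the Appendix.

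\section{Waveguide Model}\label{s1}

We use the Pekeris model of \cite{G12}. The depth is $x>0$ and the range is $z\in\mathbb{R}$. Away from the sources the pressure satisfies
\[
\Delta p-\frac1{c_0^2}\Big(n^2(x)+\sqrt\e\,V(x,z)\mathbf 1_{[0,d]}(x)\mathbf 1_{[0,L/\e]}(z)\Big)\partial_t^2p=0,\qquad p|_{x=0}=0 .
\]
The index $n$ equals $n_1>1$ in the water column $[0,d]$ and $1$ in the bottom. The field $V$ is centered, and is stationary and mixing in $z$.

At frequency $\omega$ the operator $\partial_x^2+\omega^2n^2/c_0^2$ has finitely many eigenvalues $\beta_j^2(\omega)$, $1\le j\le N$, with eigenfunctions $\phi_j$. These are the propagating modes, and we assume $N\geq2$. The continuous spectrum carries the radiating and evanescent modes.

The source emits frequencies $\omega=\omega_0+\e h$, with $h$ spread over an interval of length of order $B\geq 1$. Thus $B$ is the bandwidth in units of the inverse travel time over a distance $1/\e$. The broadband regime of \cite{G12} corresponds to $B\to\infty$ at fixed $L$.

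\section{Mode Coupling in Random Waveguides}\label{s2}

\subsection{Effective Equation for the Propagating Modes}

Let $T(h,z)$ be the $N\times N$ matrix that transports the flux-normalized amplitudes of the propagating modes over a distance $z/\e$, with the phases $e^{i\beta_j(\omega_0)z/\e}$ factored out. In the limit $\e\to0$, under the forward scattering approximation, it is described by the Stratonovich equation
\begin{equation}\label{sde}
dT=i\,(dA+d\Phi)\circ T+\Big(ihK-\frac12\Lambda\Big)T\,dz,\qquad T(h,0)=\Id .
\end{equation}
This is the effective model of \cite{KP,G11,Ga}, with the dependence on $h$ described in \cite{GP} and \cite[Chapter 20]{book}. It is our starting point, and all the theorems below are statements about its solution.

In \eqref{sde}, $A$ is a Hermitian Brownian motion with zero diagonal. Its entries above the diagonal are independent and circular, with $\E|A_{jl}(z)|^2=\Gamma_{jl}z$. The process $\Phi$ is a real diagonal Brownian motion with drift, independent of $A$. Neither depends on $h$. The matrix $\Lambda=\diag(\Lambda_j)$ contains the rates of radiative loss, and $K=\diag(k_j)$, with $k_j=\beta_j'(\omega_0)$, contains the group slownesses. The numbers $\Gamma_{jl}$ ($j\ne l$) and $\Lambda_j$ are the coefficients $\Gamma^c_{jl}$ and $\Lambda_j^c$ of \cite{G12}, and we put $\Gamma_{jj}=0$. We assume the following.
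\begin{itemize}
\item[(A1)] The graph with edges $\{j,l\}$ such that $\Gamma_{jl}>0$ is connected.
\item[(A2)] The rates $\Lambda_j\ge0$ are not all equal.
\item[(A3)] We have $k_j\neq k_l$ whenever $\Gamma_{jl}>0$.
\end{itemize}
This includes the nearest neighbor model of \cite{G12}, in which only the last mode radiates.

The process $\Phi$ can be removed. Given $\Phi$, the integral of $e^{-i\Phi}dA\,e^{i\Phi}$ has the law of $A$. Hence $e^{-i\Phi}T$ solves \eqref{sde} with $\Phi=0$ and is independent of $\Phi$. For $\Phi=0$, the law of the family $T(\cdot,z)$ is invariant under conjugation by diagonal unitary matrices. It follows that $\Phi$ and the factored phases only conjugate, in law, the time-reversal operator of Section \ref{s3} by a diagonal unitary matrix. This affects none of our statements, and we take $\Phi=0$ from now on.

For real $h$ the noise conserves energy, so that
\begin{equation}\label{det}
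e^{-z\max_j\Lambda_j}|a|^2\le|T(h,z)a|^2\le|a|^2,\qquad a\in\mathbb{C}^N .
\end{equation}

\subsection{Mean Mode Powers}

We identify vectors with diagonal matrices. Let $\mu_j=\sum_l\Gamma_{jl}$. The mean mode powers evolve with the symmetric matrix $\Gamma-\mu-\Lambda$. By (A1) its largest eigenvalue $-\Li$ is simple and has a positive eigenvector $\psi$, which we normalize by $\sum_j\psi_j^2=1$. By (A2), $\psi$ is not constant. We set
\begin{equation}\label{mH}
m_j=\mu_j+\Lambda_j-\Li=\frac{(\Gamma\psi)_j}{\psi_j}>0,\qquad \HH=\Gamma-\diag(m_j),
\end{equation}
so that $\HH\le0$ and $\HH\psi=0$.

Let $M$ be a positive definite matrix and $M_z(h)=\E[T(h,z)^\dagger MT(h,z)]$. By It\^o's formula, the diagonal of $e^{\Li z}M_z$ is $e^{z\HH}(M_{jj})_j$. Its $(j,l)$ entry has modulus $e^{-(m_j+m_l)z/2}|M_{jl}|$ for $j\ne l$. Therefore, uniformly in $h$,
\begin{equation}\label{mean}
\lim_{z\to\infty}e^{\Li z}M_z=\Big(\sum_j\psi_jM_{jj}\Big)\diag(\psi),\qquad C^{-1}\Id\le e^{\Li z}M_z\le C\,\Id .
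\end{equation}
The two-sided bound follows by comparing $M$ with $\diag(\psi)$, for which $e^{\Li z}M_z$ is constant.

\subsection{Moment Lyapunov Exponents}

\begin{prop}\label{mle}
For each $\alpha\in\mathbb{R}$ there are a number $\lambda(\alpha)$ and a smooth positive function $f_\alpha$ on $\mathbb{C}^N\setminus\{0\}$, homogeneous of degree $2\alpha$, such that $e^{-\lambda(\alpha)z}f_\alpha(T(h,z)a)$ is a martingale for all real $h$ and all $a\ne0$. In particular
\begin{equation}\label{mom}
C_\alpha^{-1}e^{\lambda(\alpha)z}\le\E|T(h,z)a|^{2\alpha}\le C_\alpha e^{\lambda(\alpha)z},\qquad |a|=1 .
\end{equation}
The function $\lambda$ is analytic and strictly convex, with $\lambda(0)=0$ and $\lambda(1)=-\Li$.
\end{prop}

The function $J(\alpha)=\alpha\lambda'(\alpha)-\lambda(\alpha)$ vanishes at $0$ and is strictly increasing on $[0,\infty)$. The constant that governs the critical range is
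\[
J_*=J(1)=\lambda'(1)+\Li>0 .
\]
For $b\geq0$ we define $\alpha_b\in[0,1]$ by $J(\alpha_b)=\min(b,J_*)$.

\section{Time Reversal in a Waveguide}\label{s3}

\subsection{The Two Steps of the Experiment}

A point source at depth $x_0$ emits from the entrance of the random section. At the exit, a mirror covering an interval $\mathcal D_M\subset[0,d]$ records the pressure and emits it again, reversed in time. Put $u_j(x)=\phi_j(x)/\sqrt{\beta_j}$ and $M_{jl}=\int_{\mathcal D_M}u_ju_l\,dx$. The matrix $M$ is positive definite, since the modes are linearly independent on every interval. No other property of $M$ is used, except in Theorem \ref{mono}. (Dipole sources, as in \cite{G12}, change the powers of $\beta_j$ in these formulas.)

The first step applies $T$. The mirror takes the complex conjugate and applies $M$. By reciprocity the second step applies the transpose of $T$. Let the spectrum of the pulse be $\varrho_B(dh)=B^{-1}\varrho(h/B)\,dh$, where $\varrho$ is a bounded probability density with compact support. Up to a constant factor, the field at the refocusing time is the complex conjugate of $u(x)^T\R\,u(x_0)$, where
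\[
\R=\R(B,L)=\int R(h,L)\,\varrho_B(dh),\qquad R(h,L)=T(h,L)^\dagger M\,T(h,L).
\]
We call $\R$ the time-reversal operator. Its diagonal produces the focal spot. Its off-diagonal entries carry random phases and produce speckle.

\subsection{Refocusing below the Critical Range}

\begin{thm}\label{stable}
Let $L\to\infty$ with $\liminf(\log B)/L>J_*$. Then
\[
e^{\Li L}\,\R\longrightarrow\Big(\sum_j\psi_jM_{jj}\Big)\diag(\psi)\qquad\text{in }L^1(\mathbb{P}).
\]
\end{thm}

The refocused profile is thus deterministic and proportional to $\sum_l\psi_lu_l(x)u_l(x_0)$. This is the long-range focal spot of \cite{G12}. By linearity the theorem extends to any bounded complex weight $\varrho$ with compact support, with an extra factor $\int\varrho$. Hence the pulse is also recompressed in time.

\subsection{Decay of the Refocused Wave Amplitude}

\begin{thm}\label{rate}
Let $L\to\infty$ with $(\log B)/L\to b\in[0,\infty)$. Then, in $L^1(\mathbb{P})$,
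\[
\frac1L\log\tr\R\longrightarrow\F(b)=\inf_{0<\alpha\le1}\frac{\lambda(\alpha)+b}{\alpha}-b=\lambda'(\alpha_b)-J(\alpha_b).
\]
We have $\F(b)=-\Li$ if $b\ge J_*$, and $\F(b)<-\Li$ if $b<J_*$.
\end{thm}

The threshold in Theorem \ref{stable} is therefore sharp. Beyond it, the refocused wave is exponentially smaller than its mean with high probability. At fixed bandwidth the decay is governed by the Lyapunov exponent $\lambda'(0)$, and not by $\Li$.

The growth rate of the relative variance studied in \cite{Cr,Ga} is $\lambda(2)-2\lambda(1)$. By strict convexity it is larger than $J_*$, so a criterion based on the variance underestimates the critical range.

\subsection{Loss of Refocusing above the Critical Range}

We measure the speckle by the bounded quantity
\[
q(\R)=\frac{\sum_{j\ne l}\Gamma_{jl}(\psi_j-\psi_l)^2|\R_{jl}|^2}{(\tr\psi\R)^2}.
\]

\begin{thm}\label{speckle}
For all $B$ and $L$,
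\begin{equation}\label{identity}
\frac{d}{dL}\,\E\log\tr(\psi\R)=-\Li-\frac12\,\E\,q(\R).
\end{equation}
Moreover, for $0<\tau_1<\tau_2$,
\[
\lim_{B\to\infty}\int_{\tau_1}^{\tau_2}\E\,q\big(\R(B,\tau\log B)\big)\,d\tau
=2\int_{\tau_1}^{\tau_2}\Big(\lambda(1)-\frac{\lambda(\alpha_{1/\tau})}{\alpha_{1/\tau}}\Big)d\tau .
\]
The integrand on the right vanishes for $\tau\le1/J_*$ and is positive for $\tau>1/J_*$.
\end{thm}

Thus the failure of Theorem \ref{stable} cannot be repaired by amplification at the mirror. In every window $[\tau_1,\tau_2]$ beyond the critical point, for a positive fraction of the ranges and with positive probability, the off-diagonal part of $\R$ is comparable to its trace.

\subsection{Total Loss of Resolution in the Continuum Limit}

We now let $N$ be large, and consider inhomogeneities that couple all the modes. We add the following assumption, with $\kappa>0$ independent of $N$. Here $\overline\Lambda$ is the average of the $\Lambda_j$.
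\begin{itemize}
\item[(A4)] For $j\ne l$, the numbers $N\Gamma_{jl}$ and $\sqrt N\psi_j$ lie in $[\kappa,1/\kappa]$, and $N^{-1}\sum_j(\Lambda_j-\overline\Lambda)^2\ge\kappa$.
\end{itemize}
This holds for large $N$ if $\Gamma_{jl}=N^{-1}\gamma(j/N,l/N)$ for $j\neq l$ and $\Lambda_j=\Lambda(j/N)$, where $\gamma$ is positive, symmetric and Lipschitz, and $\Lambda$ is Lipschitz and not constant. Indeed, put $\tilde m_j=m_j+N^{-1}\gamma(j/N,j/N)$. By \eqref{mH}, $\tilde m_j\psi_j$ is comparable to the average of $\psi$, so $N^{-1}\sum_j1/\tilde m_j$ is of order one. Since $|\tilde m_j-\tilde m_l|\le C|j-l|/N$ and the harmonic series diverges, all the $\tilde m_j$ are of order one.

The medium will enter only through $\Li$ and the constant
\[
c=\sum_{j\ne l}\Gamma_{jl}(\psi_j-\psi_l)^2\psi_j\psi_l ,
\]
which is of order $1/N$. We measure the resolution by the purity
\[
\Pi(\R)=\frac{\tr\R^2}{(\tr\R)^2}\in[1/N,1].
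\]
Its inverse is the effective number of patterns that the experiment can produce. In the regime of Theorem \ref{stable} this number is of order $N$. If $\Pi=1$, then $\R$ has rank one, and the shape of the refocused field does not depend on $x_0$ at all.

\begin{thm}\label{cont}
Assume (A1)--(A4). Uniformly for $\alpha\in[0,2]$,
\begin{equation}\label{parab}
\lambda(\alpha)+\alpha\Li=\frac c2\,\alpha(\alpha-1)\big(1+\mathcal O(N^{-1/4})\big),\qquad J_*=\frac c2\big(1+\mathcal O(N^{-1/4})\big).
\end{equation}
Let $L_\sigma=\sigma\,(2/c)\log B$. For $\sigma>0$, with the limit taken in probability,
\begin{equation}\label{amp}
\lim_{B\to\infty}\frac{\log\big(e^{\Li L_\sigma}\tr\R(B,L_\sigma)\big)}{\log B}=-(\sqrt\sigma-1)_+^2+\mathcal O(N^{-1/4}).
\end{equation}
For $0<\sigma_1<\sigma_2$,
\begin{equation}\label{pur}
\limsup_{B\to\infty}\left|\int_{\sigma_1}^{\sigma_2}\Big[\E\,\Pi\big(\R(B,L_\sigma)\big)-\Big(1-\frac1{\sqrt\sigma}\Big)_+\Big]d\sigma\right|=\mathcal O(N^{-1/4}).
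\end{equation}
The constants depend only on $\kappa$ and on an upper bound for $\sigma$ or $\sigma_2$.
\end{thm}

The critical range is thus of order $N\log B$, and the variance criterion misses it by a factor two. Just beyond it, a single random pattern begins to carry a positive fraction of the trace of $\R$. Far beyond it, this fraction tends to one.

\subsection{The Time-Reversal Operator at a Single Frequency}

Without averaging over frequency, the sharp transition is replaced by a crossover at ranges of order $1/c$. Let $W(s)$ be an $N\times N$ matrix of independent circular Brownian motions with $\E|W_{jl}(s)|^2=s/2$. Let $g$ be the Brownian motion on $GL_N(\mathbb{C})$ given by $dg=dW\,g$, $g(0)=\Id$.

\begin{thm}\label{mono}
Let $N\to\infty$ under (A4), with $\tr M^2/(\tr M)^2\to0$. Fix $s>0$ and let $L=s/c$. Let $r_1\ge r_2\ge\dots$ be the eigenvalues of $R(0,L)/\E\tr R(0,L)$, and let $x_1\ge x_2\ge\dots$ be those of $N^{-1}e^{-Ns/2}g(s)g(s)^\dagger$. For every $n$ and every bounded continuous function $f$,
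\[
\E f\Big(\sum_ir_i,r_1,\dots,r_n\Big)-\E f\Big(\sum_ix_i,x_1,\dots,x_n\Big)\longrightarrow0 .
\]
\end{thm}

Ahn \cite{Ahn} proved that the largest $x_i$ converge in law as $N\to\infty$. The limit is the process found in \cite{ABK,LWW} for products of Ginibre matrices whose number is proportional to their size. The proof of Theorem \ref{mono} does not use these results.

\section*{Conclusion}

Broadband time reversal in a leaky random channel is self-averaging up to the range $(\log B)/J_*$ and not beyond. Past this range the wave decays faster than its mean, and speckle competes with the focal spot. For many fully coupled modes the transition is universal and ends in a complete loss of resolution.

The results have some limits. They concern the effective equation, so the limit $\e\to0$ is taken first and backscattering is neglected. The formulas for the speckle and the purity are proved after averaging over the range. Theorems \ref{stable}--\ref{speckle} cover nearest neighbor coupling, but Theorems \ref{cont} and \ref{mono} do not.

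\section{Appendix}

In Sections \ref{a1}--\ref{a5} the number of modes is fixed, and constants may depend on the medium, on $M$ and on $\varrho$. They never depend on $h$, $B$ or $L$. We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms.

\subsection{Proof of Proposition \ref{mle}}\label{a1}

For a matrix $X$, let $\partial_X$ be the vector field that generates left multiplication by $e^{tX}$, on vectors or on matrices. With $E_{jl}$ the matrix units, put $X_{jl}=i(E_{jl}+E_{lj})$ and $Y_{jl}=E_{lj}-E_{jl}$. The generator of \eqref{sde} is
\[
\G_h=\G+h\,\partial_{iK},\qquad \G=-\frac12\partial_\Lambda+\frac14\sum_{j<l}\Gamma_{jl}\big(\partial_{X_{jl}}^2+\partial_{Y_{jl}}^2\big).
\]

We use the following result \cite{AOP}. Consider a linear Stratonovich equation in a Euclidean space. Suppose that the Lie algebra generated by its diffusion fields, projected on the unit sphere, spans every tangent space. Then, for each real $p$, the generator has a smooth positive eigenfunction that is homogeneous of degree $p$. This function is unique up to a factor, and the eigenvalue is convex and analytic in $p$.

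By (A1), the matrices $X_{jl}$ and $Y_{jl}$ with $\Gamma_{jl}>0$ generate $\mathfrak{su}(N)$, which acts transitively on the sphere. The result applies to $\G$ and gives $f_\alpha$ and $\lambda(\alpha)$. Since $\G$ commutes with diagonal unitary matrices, $f_\alpha$ is invariant under them by uniqueness. Hence $\G_hf_\alpha=\lambda(\alpha)f_\alpha$ for all real $h$. The martingale property follows from \eqref{det}, and it gives \eqref{mom}. We have $f_0=1$ and $f_1(a)=\sum_j\psi_j|a_j|^2$, which identifies $\lambda(0)$ and $\lambda(1)$.

An analytic convex function is strictly convex unless it is affine. Let $a(z)=T(0,z)a$ and $Z_z=e^{\Li z}f_1(a(z))$. Then
\[
d\langle Z\rangle=e^{2\Li z}\sum_{j\neq l}\Gamma_{jl}(\psi_j-\psi_l)^2|a_j(z)|^2|a_l(z)|^2\,dz .
\]
Some edge has $\psi_j\ne\psi_l$, and $a(z)/|a(z)|$ has a density for $z>0$ by H\"ormander's theorem. So $\E\langle Z\rangle_1>0$ for every $a\ne0$. By continuity and compactness, there is $\eta>0$ such that $\E Z_1^2\ge(1+\eta)Z_0^2$ for all $a$. Iterating gives $\lambda(2)>2\lambda(1)$, so $\lambda$ is not affine. $\blacksquare$

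\subsection{Decorrelation in Frequency}

We call a function $U(z,T)$ on $[0,L]\times GL_N(\mathbb{C})$ \emph{$h$-admissible} if it is smooth and positive, if $(\partial_z+\G_h)U=0$ and $U(0,\Id)=1$, and if
\[
|\partial_XU|+|\partial_X\partial_YU|\le C_0U\qquad\text{whenever }|X|,|Y|\le1 .
\]
The constant $C_0$ is independent of $h$ and $L$. Note that $\E\,U(L,T(h,L))=1$.

\begin{lem}\label{two}
Let $U$ be $h$-admissible and let $U'$ be $h'$-admissible. If $L$ is large and $|h-h'|\ge L^2$, then
\[
\E\big[U(L,T(h,L))\,U'(L,T(h',L))\big]\le1+C/L .
\]
\end{lem}

\begin{proof}
To each edge $\{j,l\}$ associate the two complex vector fields $\frac12(\partial_{X_{jl}}\pm i\partial_{Y_{jl}})$. Denote all these fields by $V_e$, and the corresponding coefficient $\Gamma_{jl}$ by $\Gamma_e$. Conjugation by $e^{itK}$ rotates the plane spanned by $X_{jl}$ and $Y_{jl}$. Hence
\[
[\partial_{iK},V_e]=i\nu_eV_e,\qquad[\partial_{iK},\overline V_e]=-i\nu_e\overline V_e,
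\]
where $\nu_e=\pm(k_j-k_l)$. By (A3), $\nu_e\ne0$.

The pair $(T(h,z),T(h',z))$ has the generator
\[
\mathcal J=\G_h\otimes1+1\otimes\G_{h'}+\sum_e\Gamma_eV_e\otimes\overline V_e .
\]
Therefore $(\partial_z+\mathcal J)(UU')=\sum_eC_e$, with $C_e=\Gamma_e(V_eU)(\overline V_eU')$. Next,
\[
(\partial_z+\G_h)V_eU=ih\nu_eV_eU+[\G,V_e]U ,
\]
and $[\G,V_e]$ is a combination of products of at most two fields $\partial_X$. A similar formula holds for $\overline V_eU'$. Admissibility thus gives
\[
(\partial_z+\mathcal J)C_e=i(h-h')\nu_eC_e+\mathcal O(UU').
\]
Consider the real function
\[
\Psi=UU'-\sum_e\frac{C_e}{i(h-h')\nu_e}.
\]
It satisfies $\Psi=(1+\mathcal O(L^{-2}))UU'$ and $|(\partial_z+\mathcal J)\Psi|\le CL^{-2}\Psi$. Gronwall's lemma on $[0,L]$ concludes the proof.
\end{proof}

\begin{lem}\label{lln}
Let $\xi_h=U_h(L,T(h,L))$, where $U_h$ is $h$-admissible and continuous in $h$. Suppose that, for some $J\geq0$ and all small $\delta>0$,
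\begin{equation}\label{tilt}
\E\,\xi_h^{1+\delta}\le C_\delta\,e^{(\delta J+C\delta^2)L}.
\end{equation}
If $L\to\infty$ with $\liminf(\log B)/L>J$, then $\int\xi_h\,\varrho_B(dh)\to1$ in $L^1(\mathbb{P})$.
\end{lem}

\begin{proof}
Choose $\eta>0$ with $J+\eta<\liminf(\log B)/L$, and let $\tilde\xi_h=\min(\xi_h,e^{(J+\eta)L})$. By \eqref{tilt} with $\delta$ small,
\[
\sup_h\E(\xi_h-\tilde\xi_h)\le C_\delta e^{(-\delta\eta+C\delta^2)L}\to0 .
\]
The pairs with $|h-h'|<L^2$ have $\varrho_B\otimes\varrho_B$ measure at most $CL^2/B$, and for them $\E\tilde\xi_h\tilde\xi_{h'}\le e^{(J+\eta)L}$. For the other pairs we use $\tilde\xi\le\xi$ and Lemma \ref{two}. This gives
\[
\E\Big(\int\tilde\xi_h\,\varrho_B(dh)\Big)^2\le\frac{CL^2}{B}e^{(J+\eta)L}+1+\frac CL\longrightarrow1 .
\]
The first moment also tends to $1$. So $\int\tilde\xi_h\,\varrho_B(dh)\to1$ in $L^2$, and the lemma follows.
\end{proof}

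\subsection{Proof of Theorem \ref{stable}}

Fix a positive definite matrix $P$ and let
\[
U_h(z,T)=\frac{\tr\big(PT^\dagger M_{L-z}(h)T\big)}{\tr\big(PM_L(h)\big)} .
\]
This function solves the backward equation by the Markov property. It is admissible by the two-sided bound in \eqref{mean}. We have
\[
\xi_h=\frac{\tr(PR(h,L))}{\tr(PM_L(h))}\le Ce^{\Li L}|T(h,L)|^2 .
\]
Applying \eqref{mom} to the columns of $T$, we get
\[
\E\,\xi_h^{1+\delta}\le C_\delta e^{(\lambda(1+\delta)-(1+\delta)\lambda(1))L}.
\]
By Taylor's formula this is \eqref{tilt} with $J=J_*$. Lemma \ref{lln} and the uniform limit in \eqref{mean} give the convergence of $e^{\Li L}\tr(P\R)$. Positive definite matrices span all matrices, so the theorem follows. $\blacksquare$

\subsection{Proof of Theorem \ref{rate}}

The derivative of $(\lambda(\alpha)+b)/\alpha$ is $(J(\alpha)-b)/\alpha^2$. This gives the second formula for $\F(b)$ and its comparison with $-\Li$. By \eqref{det}, $L^{-1}\log\tr\R$ is bounded, so it is enough to prove convergence in probability.

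\paragraph{Upper bound.}
Let $0<\alpha\le1$. The matrix $T(0,z)^{-1}T(h,z)$ solves a linear ordinary differential equation whose coefficient is linear in $h$. Hence $T(h,L)$ is entire in $h$, and $|T(h,L)|^{2\alpha}$ is subharmonic. An imaginary part of $h$ adds $-(\operatorname{Im}h)\partial_K$ to the generator, and $|\partial_Kf_\alpha|\le Cf_\alpha$. Therefore
\[
\E|T(h,L)|^{2\alpha}\le Ce^{(\lambda(\alpha)+C|\operatorname{Im}h|)L}.
\]
By the mean value inequality on discs of radius $1/L$, every real interval $I$ of length $1/L$ satisfies
\[
\E\sup_{h\in I}|T(h,L)|^{2\alpha}\le Ce^{\lambda(\alpha)L}.
\]
The support of $\varrho_B$ is covered by $CBL$ such intervals, each of mass at most $C/(BL)$. Since $t\mapsto t^\alpha$ is subadditive,
\[
\E(\tr\R)^\alpha\le C(BL)^{1-\alpha}e^{\lambda(\alpha)L}.
\]
Markov's inequality and optimization over $\alpha$ give the upper bound $\F(b)$.

\paragraph{Lower bound.}
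Suppose first that $b>0$. Take $\alpha\in(0,\alpha_b)$, so that $J=J(\alpha)<b$. With $e_1$ the first basis vector, the function
\[
U_h(z,T)=e^{-\lambda(\alpha)z}f_\alpha(Te_1)/f_\alpha(e_1)
\]
is admissible, because $f_\alpha$ is smooth, positive and homogeneous. By \eqref{mom}, the bound \eqref{tilt} holds for small $\delta$ of either sign. Using a negative $\delta$, we get for every $\eta>0$
\[
\sup_h\E\big[\xi_h;\ \xi_h<e^{(J-\eta)L}\big]\to0 .
\]
Together with Lemma \ref{lln}, this shows that with probability tending to one
\[
\int\xi_h\,\mathbf 1\{\xi_h\ge e^{(J-\eta)L}\}\,\varrho_B(dh)\ge\frac12 .
\]
On the set where $\xi_h\ge e^{(J-\eta)L}$ we have
\[
\tr R(h,L)\ge C^{-1}\big(\xi_he^{\lambda(\alpha)L}\big)^{1/\alpha}\ge C^{-1}\xi_h\exp\Big(L\Big[\frac{\lambda(\alpha)}\alpha+\Big(\frac1\alpha-1\Big)(J-\eta)\Big]\Big).
\]
As $\eta\to0$ the bracket tends to $\lambda'(\alpha)-J(\alpha)$. Letting $\alpha\uparrow\alpha_b$ gives the lower bound $\F(b)$.

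For $b=0$, Jensen's inequality and \eqref{mom} with exponent $-\alpha<0$ give
\[
\E\log\tr\R\ge\inf_h\E\log|T(h,L)e_1|^2-C\ge-\frac{\lambda(-\alpha)}\alpha L-C_\alpha .
\]
Letting $\alpha\to0$, we get $\liminf L^{-1}\E\log\tr\R\ge\lambda'(0)=\F(0)$. With the upper bound and boundedness, this implies convergence in probability. $\blacksquare$

\subsection{Proof of Theorem \ref{speckle}}\label{a5}

Reverse the order of the increments of $A$ on $[0,L]$. This shows that, for fixed $L$ and jointly in $h$, $T(h,L)$ has the law of the solution of \eqref{sde} with all factors multiplied on the right. We use this version from now on. It describes a channel that grows on the side of the source.

Let $S_h(z)=e^{\Li z/2}M^{1/2}T(h,z)$. In It\^o form,
\begin{equation}\label{S}
dS_h=S_h\Big(i\,dA+\big(ihK-\tfrac12m\big)dz\Big).
\end{equation}
For a diagonal matrix $D$ we have $dA\,D\,dA=\diag(\Gamma D)\,dz$, and therefore
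\begin{equation}\label{gram}
d(S_hDS_{h'}^\dagger)=S_h\diag\big((\HH+i(h-h')K)D\big)S_{h'}^\dagger\,dz+iS_h[dA,D]S_{h'}^\dagger .
\end{equation}

Put $Q=\int S_h^\dagger S_h\,\varrho_B(dh)=e^{\Li z}\R$ and $Z=\tr(\psi Q)$. Take $D=\psi$ and $h=h'$ in \eqref{gram}, take the trace, and integrate in $h$. Since all frequencies see the same noise, we obtain
\begin{equation}\label{Z}
dZ=i\sum_{j\ne l}(\psi_l-\psi_j)Q_{lj}\,dA_{jl},\qquad d\langle Z\rangle=q(Q)Z^2dz .
\end{equation}
The function $q$ is bounded and invariant under scaling. It\^o's formula for $\log Z$ gives \eqref{identity}.

By Theorem \ref{rate}, for $L=\tau\log B$,
\begin{equation}\label{free}
\lim_{B\to\infty}\frac{\E\log\tr(\psi\R)}{\log B}=\tau\F(1/\tau)=\min_{0<\alpha\le1}\frac{\tau\lambda(\alpha)+1}{\alpha}-1 .
\end{equation}
The minimizer $\alpha_{1/\tau}$ is unique and continuous in $\tau$. So the right side has derivative $\lambda(\alpha_{1/\tau})/\alpha_{1/\tau}$. Integrating \eqref{identity} gives the stated limit. The last assertion holds because $\lambda(\alpha)/\alpha$ is strictly increasing. $\blacksquare$

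\subsection{Equidistribution in the Continuum Limit}\label{a6}

From now on (A4) holds. We work at ranges $z\le C_1N$, and constants depend only on $\kappa$ and $C_1$.

Let $\chi=\sqrt N\psi$. Then $\chi_j$ and $m_j$ are of order one, and $c\le C/N$. The eigenvalue equation reads $(\Lambda_j-\Li)\chi_j=\sum_l\Gamma_{jl}(\chi_l-\chi_j)$. By the Cauchy--Schwarz inequality and the last part of (A4), it implies $N^{-2}\sum_{j,l}(\chi_j-\chi_l)^2\ge1/C$. Hence $c\ge1/(CN)$.

For a vector $D$ we write
\[
\langle D\rangle=\frac1N\sum_j\chi_jD_j,\qquad D^\circ=D-\langle D\rangle\chi,\qquad\|D\|_2^2=\frac1N\sum_j|D_j|^2 .
\]
Thus $D^\circ$ is the component of $D$ orthogonal to $\chi$.

We consider \eqref{S} with general initial data. Let $\pi$ be any probability measure on $\mathbb{R}$, and let $S_h(0)$ be any bounded measurable family of $n\times N$ matrices. Define $\mathbf S:\mathbb{C}^N\to L^2(\pi;\mathbb{C}^n)$ by $(\mathbf Sv)(h)=S_hv$, and let $s_j$ be its columns. Put
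\[
Q=\mathbf S^\dagger\mathbf S,\qquad Y_D=\mathbf SD\mathbf S^\dagger,\qquad \mathcal E(D)=|Y_{D^\circ}|+|\tr Y_{D^\circ}| .
\]
The operator $Y_D$ has the kernel $S_hDS_{h'}^\dagger$. We normalize $\tr Q(0)=1$.

Formula \eqref{Z} still holds, for $Q$ and for each $S_h^\dagger S_h$. Since $|Q_{jl}|^2\le Q_{jj}Q_{ll}$, we have $q\le C/N$. So $Z$ is an exponential martingale whose exponent has quadratic variation at most $Cz/N$. Consequently
\begin{equation}\label{apriori}
\E(\tr Q)^2\le C,\qquad\E|S_h(z)|^4\le C|S_h(0)|^4 .
\end{equation}

\begin{lem}\label{equi}
There is $\zeta>0$, depending only on $\kappa$, such that for all real $D$ with $\|D\|_\infty\le1$:
\begin{enumerate}
\item[(a)] $\int_0^{\sqrt N}\E\,\mathcal E(D)^2dz\le C$;
\item[(b)] if $\pi$ is a point mass, then $\E\,\mathcal E(D)^2\le C(e^{-2\zeta z}+1/N)$;
\item[(c)] $(\E\,Q_{jj}^2)^{1/2}\le e^{-\zeta z}Q_{jj}(0)+C/N$ for every $j$.
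\end{enumerate}
\end{lem}

\begin{proof}
Fix $h$ and $h'$. Let $\mathcal L=\HH+i(h-h')K$ and $y(t)=e^{t\mathcal L}D^\circ$. We first show that, uniformly in $h-h'$,
\begin{equation}\label{decay}
\int_0^\infty\|y(t)\|_\infty^2\,dt\le C .
\end{equation}
Every solution of $x'=\mathcal Lx$ satisfies
\[
\frac d{dt}\|x\|_2^2=-\frac1N\sum_{j,l}\Gamma_{jl}\chi_j\chi_l\Big|\frac{x_j}{\chi_j}-\frac{x_l}{\chi_l}\Big|^2\le-\frac1C\|x^\circ\|_2^2 .
\]
Hence $\int_0^\infty\|x^\circ\|_2^2\,dt\le C\|x(0)\|_2^2$. We apply this to $y$ and to $x(t)=e^{t\mathcal L}\chi$. The matrix $\mathcal L$ is equal to its transpose, so
\[
\langle y(t)\rangle=\frac1N\sum_jx_j(t)D_j^\circ=\frac1N\sum_jx^\circ_j(t)D_j^\circ .
\]
Thus $\langle y\rangle$ is square integrable as well, and $\int_0^\infty\|y\|_2^2\,dt\le C$. Duhamel's formula with respect to the diagonal part of $\mathcal L$ gives
\[
\|y(t)\|_\infty\le Ce^{-t/C}+C\int_0^te^{-(t-t')/C}\|y(t')\|_2\,dt' ,
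\]
and \eqref{decay} follows from Young's inequality. If $h=h'$, then $\langle y\rangle=0$ at all times, and the same inequalities give $\|y(t)\|_\infty\le Ce^{-\zeta t}$.

Now apply \eqref{gram} at range $t$ with the diagonal matrix $y(z-t)$. The drift cancels, so that
\[
S_h(z)D^\circ S_{h'}(z)^\dagger=S_h(0)y(z)S_{h'}(0)^\dagger+i\int_0^zS_h(t)\,[dA(t),y(z-t)]\,S_{h'}(t)^\dagger .
\]
The quadratic variation of the integral, in Hilbert--Schmidt norm, has rate at most $CN^{-1}\|y\|_\infty^2|S_h|^2|S_{h'}|^2$. By \eqref{apriori},
\[
\E|S_hD^\circ S_{h'}^\dagger|^2\le C|S_h(0)|^2|S_{h'}(0)|^2\Big(\|y(z)\|_\infty^2+\frac1N\int_0^z\|y(t)\|_\infty^2dt\Big).
\]
For $h=h'$ the same bound holds for $\E|\tr(S_hD^\circ S_h^\dagger)|^2$. This proves (b). For (a), integrate in $z$ and use \eqref{decay}. Then integrate in $h$ and $h'$, using Minkowski's inequality for the trace.

Finally, $Q_{jj}$ has drift $-m_jQ_{jj}+\sum_l\Gamma_{jl}Q_{ll}$. Its quadratic variation has rate $2\sum_l\Gamma_{jl}|Q_{jl}|^2\le CN^{-1}Q_{jj}\tr Q$. Hence
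\[
\frac d{dz}\E\,Q_{jj}^2\le-2\zeta\,\E\,Q_{jj}^2+CN^{-2}\,\E(\tr Q)^2,
\]
which gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{cont}}\label{a7}

Let $\ell=\sqrt N$. We claim that, for all initial data as in Section \ref{a6},
\begin{equation}\label{key}
\frac1\ell\int_0^\ell\E\Big|\frac{q(Q)}c-\Pi(Q)\Big|\,dz\le CN^{-1/4}.
\end{equation}

Let $(w_{jl})$ be a real matrix with bounded entries and rows $w_j$. Put $D_j=\langle w_j\rangle$, so that $\langle D\rangle=N^{-2}\sum_{j,l}w_{jl}\chi_j\chi_l$. We have
\[
\sum_{j,l}w_{jl}|Q_{jl}|^2=\sum_js_j^\dagger Y_{w_j}s_j .
\]
Replacing $Y_{w_j}$ by $D_jY_\chi$ turns this into $\tr(Y_DY_\chi)$. We then replace $Y_D$ by $\langle D\rangle Y_\chi$ and obtain
\begin{equation}\label{repl}
\Big|\sum_{j,l}w_{jl}|Q_{jl}|^2-\langle D\rangle\tr Y_\chi^2\Big|\le\sum_jQ_{jj}\,\mathcal E(w_j)+C\,\mathcal E(D)\tr Q .
\end{equation}
By the Cauchy--Schwarz inequality and parts (a) and (c) of Lemma \ref{equi}, the expectation of the right side has integral over $[0,\ell]$ at most
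\[
C\sum_j\big(Q_{jj}(0)+\sqrt\ell/N\big)+C\sqrt\ell\le C\sqrt\ell .
\]

We use \eqref{repl} twice. For $w_{jl}=N\Gamma_{jl}(\chi_j-\chi_l)^2$, the sum equals $Nq(Q)(\tr Y_\chi)^2$ and $\langle D\rangle=Nc$. For $w_{jl}=1$, it equals $\tr Q^2$ and $\langle D\rangle=\langle1\rangle^2$. We also have $|\tr Q-\langle1\rangle\tr Y_\chi|\le\mathcal E(1)$.

By Doob's inequality, $Z$ stays within a factor $2$ of its initial value on $[0,\ell]$, except on an event of probability at most $C\ell/N$. Outside this event, $\tr Q$ and $\tr Y_\chi$ are of order one. There both $q/c$ and $\Pi$ differ from $\tr Y_\chi^2/(\tr Y_\chi)^2$ by at most a constant times the errors just estimated. On the exceptional event both are bounded. The left side of \eqref{key} is thus at most $C(\ell^{-1/2}+\ell/N)$, which proves the claim.

\paragraph{The exponents.}
Take $n=1$ and $\pi=\delta_0$. Then $Q$ has rank one and $\Pi=1$. By transposition, the row vector $S$ has the law of $e^{\Li z/2}T(0,z)a$ for some $a$. By \eqref{Z},
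\[
\E(Z_\ell/Z_0)^\alpha=1+\frac{\alpha(\alpha-1)}2\int_0^\ell\E\big[(Z_z/Z_0)^\alpha q\big]dz .
\]
For $\alpha\in[0,2]$ and $z\le\ell$ we have $\E|(Z_z/Z_0)^\alpha-1|\le C\sqrt{\ell/N}$. Since $q\le Cc$, \eqref{key} shows that the integral equals $c\ell(1+\mathcal O(N^{-1/4}))$, uniformly in the initial vector. Iterating with the Markov property and comparing with \eqref{mom} gives the first formula in \eqref{parab}. Dividing it by $\alpha-1$ and letting $\alpha\to1$ gives the second.

\paragraph{The amplitude and the purity.}
Insert \eqref{parab} in \eqref{free}, with $\tau=2\sigma/c$. Since
\[
\min_{0<\alpha\le1}\Big(\sigma(\alpha-1)+\frac1\alpha-1\Big)=-(\sqrt\sigma-1)_+^2,
\]
Theorem \ref{rate} gives \eqref{amp}. Integrating \eqref{identity} between $L_{\sigma_1}$ and $L_{\sigma_2}$, we then find
\[
\lim_{B\to\infty}\int_{\sigma_1}^{\sigma_2}\frac{\E\,q(\R(B,L_\sigma))}c\,d\sigma=(\sqrt{\sigma_2}-1)_+^2-(\sqrt{\sigma_1}-1)_+^2+\mathcal O(N^{-1/4}).
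\]
The main term is $\int_{\sigma_1}^{\sigma_2}(1-\sigma^{-1/2})_+d\sigma$. Now cut $[L_{\sigma_1},L_{\sigma_2}]$ into intervals of length $\ell$ and a remainder, which is negligible as $B\to\infty$. On each interval, the Markov property and \eqref{key} with $\pi=\varrho_B$ allow us to replace $q/c$ by $\Pi$. This proves \eqref{pur}. $\blacksquare$

\subsection{Proof of Theorem \ref{mono}}

We interpolate between the two models. With $g$ independent of $T$, let
\[
S(y,z)=\frac{e^{-Ny/4}e^{\Li z/2}}{\sqrt{\tr(\chi M)}}\,g(y)M^{1/2}T(0,z),\qquad\Theta=S\chi S^\dagger,\qquad p_k=\tr\Theta^k .
\]
For $f\in C_c^2(\mathbb{R}^n)$ put $G(y,z)=\E f(p_1,\dots,p_n)$. On the support of $f$ the trace $p_1$ is bounded, and so is each $p_k\le p_1^k$.

At fixed $z$ we have $d\Theta=dW\,\Theta+\Theta\,dW^\dagger+\frac12(p_1\Id-N\Theta)dy$. It\^o's formula gives $\partial_yG=\E\,\mathcal Af$, where
\[
\mathcal A=\sum_k\frac k2\sum_{i=1}^{k-1}p_ip_{k-i}\,\partial_k+\frac12\sum_{k,k'}kk'\,p_{k+k'}\,\partial_k\partial_{k'} .
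\]
In particular $p_1$ is a martingale with $d\langle p_1\rangle\le p_1^2dy$, so $\E\,p_1(y,0)^2\le e^y$.

At fixed $y$, \eqref{gram} gives $d\Theta=iS[dA,\chi]S^\dagger$. Put $w_{jl}=N\Gamma_{jl}(\chi_j-\chi_l)^2$. The drift of $p_k$ is
\[
\frac k{2N}\sum_{i=1}^{k-1}\sum_j(s_j^\dagger\Theta^{i-1}s_j)\tr(\Theta^{k-i-1}Y_{w_j}),
\]
and the covariation of $p_k$ and $p_{k'}$ has rate
\[
\frac{kk'}N\sum_js_j^\dagger\Theta^{k-1}Y_{w_j}\Theta^{k'-1}s_j .
\]
We make the two replacements that led to \eqref{repl}, recalling that $Y_\chi=\Theta$ and $\langle D\rangle=Nc$. They turn these expressions into $c$ times the corresponding coefficients of $\mathcal A$. On the support of $f$, the error is at most $CN^{-1}\big(\sum_jQ_{jj}\mathcal E(w_j)+\mathcal E(D)\big)$.

We apply parts (b) and (c) of Lemma \ref{equi} conditionally on $g(y)$, using homogeneity in the initial data. For $y\le s$ and $z\le L$ this gives
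\[
|\partial_zG-c\,\partial_yG|\le\frac CN\big(e^{-\zeta z}+N^{-1/2}\big),
\]
where $C$ now also depends on $f$ and $s$. Integrating along the segment $y=s-cz$, we obtain
\[
|G(0,L)-G(s,0)|\le CN^{-1/2}.
\]

Since $\E\,p_1=1$, the laws are tight. The $p_k$ are the moments of the measure $\sum_it_i\delta_{t_i}$, where $t_i$ are the eigenvalues of $\Theta$. When $p_1$ is bounded, convergence of all these moments implies convergence of the ordered eigenvalues. Hence the trace and the $n$ largest eigenvalues have asymptotically the same joint law for $\Theta(0,L)$ and for $\Theta(s,0)$. It remains to identify the two ends.

At $(0,L)$, part (b) of Lemma \ref{equi} shows that $SS^\dagger-\langle1\rangle\Theta$ tends to zero in $L^2(\mathbb{P})$, in both Hilbert--Schmidt norm and trace. In particular $\E\tr SS^\dagger=\langle1\rangle+o(1)$. The matrix $S^\dagger S$ is a deterministic multiple of $R(0,L)$. So the eigenvalues and the trace of $\Theta(0,L)$ are asymptotically the $r_i$ and their sum.

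At $(s,0)$ we have $\Theta=e^{-Ns/2}g\Theta_0g^\dagger$, with $\Theta_0=M^{1/2}\chi M^{1/2}/\tr(\chi M)$. Here $\tr\Theta_0=1$, and $|\Theta_0|\to0$ by the assumption on $M$. The law of $g$ is invariant under unitary conjugation. We may therefore replace $\Theta_0$ by $U^\dagger\Theta_0U$, where $U$ is an independent Haar unitary matrix. The matrix $X=U^\dagger\Theta_0U-N^{-1}\Id$ satisfies
\[
\E X_{ab}X_{a'b'}=\frac{|X|^2}{N^2-1}\Big(\delta_{ab'}\delta_{ba'}-\frac1N\delta_{ab}\delta_{a'b'}\Big),\qquad|X|\le|\Theta_0| .
\]
Consequently, given $g$, both $|gXg^\dagger|^2$ and $|\tr gXg^\dagger|^2$ have expectation at most $|\Theta_0|^2(\tr gg^\dagger)^2/(N^2-1)$. The variable $N^{-1}e^{-Ns/2}\tr gg^\dagger$ has mean one. So $e^{-Ns/2}gXg^\dagger$ tends to zero in probability, in both Hilbert--Schmidt norm and trace. The eigenvalues and the trace of $\Theta(s,0)$ are thus asymptotically distributed as the $x_i$ and their sum. $\blacksquare$

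\end{document}
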